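\documentclass[11pt]{article}
\usepackage{amsfonts,mathrsfs,amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}

\newcommand{\add}{{\rm add}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Img}{{\rm Im}}
\newcommand{\Coker}{{\rm Coker}}
\newcommand{\D}[1]{{\mathscr D}(#1)}
\newcommand{\otimesL}{\otimes^{\mathbb L}}
\newcommand{\rHom}{{\mathbb R}{\rm Hom}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lraf}[1]{\stackrel{#1}{\lra}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the recollement theorem\\[2pt] for good tilting modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
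\end{center}

\begin{abstract}
Let $T$ be a tilting module of projective dimension at most one over
an arbitrary ring $A$, with endomorphism ring $B$. Chen and Xi proved
that, for $T$ good, $\D{B}$ is a recollement of $\D{A}$ and $\D{C}$
for a homological ring epimorphism $B\to C$, and that $T$ must be
good if $T\otimesL_B-$ has a fully faithful left adjoint. We give a
short proof of both statements from the basic properties of derived
module categories. The ring $C$ is found as the cokernel of one
injective map between projective $B$-modules. No torsion theory,
universal localization, Mittag-Leffler condition or differential
graded algebra is needed. The construction also shows that the left
$B$-module $C$ has projective dimension at most one.
\end{abstract}

\tableofcontents

\section{Introduction}

A finitely generated tilting module gives a derived equivalence
between a ring and the endomorphism ring of the module (see
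\cite{Happel}). For infinitely generated tilting modules, Bazzoni
\cite{Bz} showed that one should expect a quotient functor instead.
The kernel of this functor was determined by Chen and Xi \cite{CX1},
who used their description to disprove the Jordan-H\"older property
for stratifications by derived module categories. The aim of this
note is to prove their theorem in a direct way. We begin with the
definitions (see \cite{CT,BMT}).

A left module $T$ over a ring $A$ is a \emph{tilting module} if

\smallskip
$(T1)$ the projective dimension of $_AT$ does not exceed one;

$(T2)$ $\Ext^i_A(T,T^{(I)})=0$ for all $i\ge 1$ and all sets $I$; and

$(T3)$ $A$ fits into an exact sequence $0\to A\to
T_0\lraf{\varphi}T_1\to 0$ with $T_0,T_1\in\Add(T)$.

\smallskip
\noindent It is \emph{good} if $T_0$ and $T_1$ can be taken in
$\add(T)$. Here $\Add(T)$ and $\add(T)$ consist of the direct
summands of arbitrary and of finite direct sums of copies of $T$,
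respectively. We write $\D{A}$ for the unbounded derived category of
left $A$-modules.

\begin{Theo}[{\cite[Theorem 1.1]{CX1}}]\label{main}
Let $T$ be a tilting module over a ring $A$. Put $B:=\End_A(T)$ and
$G:=T\otimesL_B-:\D{B}\to\D{A}$.

$(1)$ Suppose that $T$ is good. Then there are a homological ring
epimorphism $\lambda:B\to C$ and a recollement
$$\xymatrix@C=1.4cm{\D{C}\ar[r]^-{\lambda_*}&\D{B}\ar[r]^-{j^!}
\ar@/^1.4pc/[l]\ar@/_1.4pc/[l]
&\D{A}\ar@/^1.4pc/[l]\ar@/_1.4pc/[l]}\vspace{0.3cm}$$ with $j^!=G$.
The restriction functor $\lambda_*$ is a triangle equivalence from
$\D{C}$ onto $\Ker(G)$.

$(2)$ Suppose that $G$ has a fully faithful left adjoint. Then $T$ is
good.
\end{Theo}

Let us explain where the difficulty lies and how it has been treated.
A recollement with $\Ker(G)$ in place of $\D{C}$ exists in much
greater generality (see \cite{BMT,Yang,NS}). Let $L$ be the
reflection of $B$ in $\Ker(G)$. The real content of (1) is that the
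complex $L$ is a module. In \cite{CX1}, every object of $\Ker(G)$ is
first represented by a complex whose terms lie in $\Ker(G)$. These
terms are identified with modules over a universal localization of
$B$, and $L$ is then compared with that ring. Later work places (1)
in more general theories. Bazzoni and Pavarin \cite{BP} give criteria
for such kernels to come from ring epimorphisms. Chen and Xi
\cite{CX2} obtain a cohomological criterion for $n$-tilting modules
by means of Mittag-Leffler conditions. Zhu and Wei
\cite[Corollary 5.6]{ZW} recover (1) from differential graded
algebras. In \cite{CX3}, and for big tilting complexes in the recent
paper \cite{PX} of Pan and Xu, the kernel is realized as the derived
category of an exact category.

Our proof looks only at a projective resolution of $L$. By $(T1)$ and
goodness, there is one with three terms. By $(T2)$, its leftmost term
splits off. What remains is a single map of projective $B$-modules
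which $T\otimes_B-$ makes invertible, and such a map is injective
because $T_B$ is faithful. Thus $L$ is a module. The same splitting
argument proves (2) in a few lines.

The use of $(T2)$ to shorten the resolution of $L$ is, to our
knowledge, the new point. The other ingredients are known, and we
include their short proofs. Lemma \ref{perfect} is the classical
argument of Happel \cite{Happel}. Lemma \ref{adjoint} is contained in
\cite{CX1} (see also \cite{Yang,NS}), and we prove it by Keller's
d\'evissage \cite{Keller}. Our use of faithfulness amounts to the
injectivity of $P\to\Hom_A(T,T\otimes_BP)$ for projective $P$, which
was observed in \cite[Section 4]{CX1}. The passage from the module
$L$ to a ring follows Geigle and Lenzing \cite[Proposition 3.8]{GL}
and Angeleri H\"ugel, Koenig and Liu \cite[Proposition 1.7]{AKL}.

The proof gives a bound on the projective dimension of $C$. It also
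yields the same ring as \cite{CX1}, so the applications made there
can be based on it.

\begin{Koro}\label{cor}
For a good tilting module $T$, the homomorphism $\lambda:B\to C$ in
Theorem \ref{main} can be chosen with the following properties.

$(1)$ The left $B$-module $C$ has projective dimension at most one.

$(2)$ $\lambda$ is the universal localization of $B$ at
$\varphi^*:=\Hom_A(T,\varphi)$, where $\varphi$ is as in $(T3)$ with
$T_0,T_1\in\add(T)$.
\end{Koro}

The note is arranged as follows. Section \ref{sect2} lists the
standard facts that we use and contains two elementary lemmas. The
two parts of Theorem \ref{main} are proved in Sections \ref{sect3}
and \ref{sect4}, which are independent of each other. In Section
\ref{sect5} we deduce Corollary \ref{cor}.

\section{Preliminaries}\label{sect2}

In this section we fix notation and state everything that will be
taken from the literature.

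\subsection{Conventions and standard facts}

Rings are associative with identity, and modules are left modules. As
in \cite{CX1}, homomorphisms act on the right, and $fg$ means $f$
followed by $g$. Thus an $R$-module $M$ is an
$R$-$\End_R(M)$-bimodule. Functors are composed from right to left.
Subcategories are full and closed under isomorphisms. A triangulated
subcategory is \emph{localizing} if it is closed under coproducts. A
complex is \emph{perfect} if it is bounded and its terms are finitely
generated projective modules.

We freely use the derived tensor-Hom adjunction. We also use that, on
a bounded complex $W$ of projective modules, derived tensor products
are computed termwise, and morphisms from $W$ in the derived category
are homotopy classes of chain maps. Beyond this, we need two facts
about an arbitrary ring $R$ (see \cite[Sections 4 and 5]{Keller}).

\smallskip
$(F1)$ The only localizing subcategory of $\D{R}$ containing $R$ is
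$\D{R}$.

$(F2)$ An object $X$ of $\D{R}$ is \emph{compact}, that is,
$\Hom_{\D{R}}(X,-)$ preserves coproducts, if and only if $X$ is
isomorphic to a perfect complex.

\subsection{Homological ring epimorphisms and recollements}

For any ring homomorphism $\lambda:B\to C$, the restriction functor
$\lambda_*:\D{C}\to\D{B}$ has the left adjoint $C\otimesL_B-$ and the
right adjoint $\rHom_B(C,-)$. It reflects isomorphisms, since these
are detected on cohomology. We call $\lambda$ a \emph{homological
ring epimorphism} \cite{GL} if the multiplication $C\otimes_BC\to C$
is bijective and $\Tor^B_i(C,C)=0$ for $i>0$. Equivalently, the
counit $C\otimesL_BC\to C$ is invertible. In particular, this holds
if $\lambda_*$ is fully faithful.

A \emph{recollement} \cite{BBD} consists of triangle functors
$i_*:\mathcal D''\to\mathcal D$ and $j^!:\mathcal D\to\mathcal D'$,
with left adjoints $i^*,j_!$ and right adjoints $i^!,j_*$, such that
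$i_*,j_!,j_*$ are fully faithful, $i^!j_*=0$, and the adjunction
morphisms of each $Y\in\mathcal D$ fit into triangles
$$j_!j^!Y\to Y\to i_*i^*Y\to j_!j^!Y[1],\qquad
i_*i^!Y\to Y\to j_*j^!Y\to i_*i^!Y[1].$$

\subsection{Bounded complexes of projective modules}

The first lemma tells us when an end term of a complex can be
removed.

\begin{Lem}\label{split}
Let $W$ be a complex of projective $R$-modules concentrated in
degrees $s,\dots,t$, where $s<t$.

$(1)$ If $\Hom_{\D{R}}(W,W^s[-s])=0$, then $W$ is the direct sum of a
contractible complex and a complex concentrated in degrees
$s+1,\dots,t$.

$(2)$ If $\Hom_{\D{R}}(W^t[-t],W)=0$, then $W$ is the direct sum of a
contractible complex and a complex concentrated in degrees
$s,\dots,t-1$.
\end{Lem}

{\it Proof.} (1) The identity of $W^s$ defines a chain map $W\to
W^s[-s]$, which is null-homotopic by assumption. So there is
$h:W^{s+1}\to W^s$ with $d^sh=1$. Then $W$ is the direct sum of
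$W^s\lraf{\simeq}\Img(d^s)$ and $\Ker(h)\to W^{s+2}\to\cdots$.

(2) In the same way, a null-homotopy of the inclusion $W^t[-t]\to W$
is a section of $d^{t-1}$. Hence $W$ is the direct sum of a
contractible complex and $\cdots\to W^{t-2}\to\Ker(d^{t-1})$.
$\square$

\medskip
From now on, $T$ is a tilting $A$-module, $B:=\End_A(T)$,
$G:=T\otimesL_B-$ and $H:=\rHom_A(T,-)$. As the left adjoint of $H$,
the functor $G$ preserves coproducts. We identify $GB$ with $T$. For
$X,Y\in\D{B}$, let
$$G_{X,Y}:\Hom_{\D{B}}(X,Y)\lra\Hom_{\D{A}}(GX,GY)$$
be the map given by $G$.

\begin{Lem}\label{perfect}
If $X$ and $Y$ are perfect, then $G_{X,Y}$ is bijective.
\end{Lem}

{\it Proof.} The map $G_{B,B[n]}$ is bijective for $n=0$ by the
definition of $B$. For $n\ne0$, its source is zero, and so is its
target by $(T2)$. Perfect complexes are built from $B$ by finitely
many shifts, cones and direct summands. So the claim follows from the
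five lemma, applied in each variable. $\square$

\section{Good tilting modules and recollements}\label{sect3}

In this section we prove Theorem \ref{main}(1). Assume that $T$ is
good, fix a sequence $(T3)$ with $T_0,T_1\in\add(T)$, and let $Q$ be
the perfect complex of $B$-modules
$$\Hom_A(T,T_0)\lraf{\varphi^*}\Hom_A(T,T_1)$$
in degrees $0$ and $1$. The evaluation map
$T\otimes_B\Hom_A(T,M)\to M$ is bijective for $M=T$, and hence for
all $M\in\add(T)$. Therefore $GQ\simeq(T_0\to T_1)\simeq A$ in
$\D{A}$.

\begin{Lem}\label{adjoint}
The functor $G$ has a fully faithful left adjoint $j_!$, which is a
triangle functor with $j_!A\simeq Q$.
\end{Lem}

{\it Proof.} Let $\mathcal X$ consist of the objects $X\in\D{B}$ such
that $G_{X,Y}$ is bijective for all $Y\in\D{B}$. This subcategory is
localizing, by the five lemma and because $G$ preserves coproducts.

We have $Q\in\mathcal X$. Indeed, since both $Q$ and $GQ\simeq A$ are
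compact, the objects $Y$ such that $G_{Q,Y[n]}$ is bijective for all
$n\in\mathbb Z$ form a localizing subcategory. It contains $B$ by
Lemma \ref{perfect}, so it equals $\D{B}$ by $(F1)$.

The restriction $G:\mathcal X\to\D{A}$ is fully faithful and
preserves coproducts, so its essential image is localizing. This
image contains $A$. By $(F1)$, the restriction is a triangle
equivalence. Let $j_!:\D{A}\to\mathcal X\subseteq\D{B}$ be a
quasi-inverse. Then $j_!A\simeq Q$, and the definition of $\mathcal
X$ gives natural isomorphisms
$$\Hom_{\D{B}}(j_!M,Y)\simeq\Hom_{\D{A}}(Gj_!M,GY)
\simeq\Hom_{\D{A}}(M,GY)$$ for $M\in\D{A}$ and $Y\in\D{B}$. $\square$

\medskip
Since $j_!$ is fully faithful, $G$ sends each counit $j_!GY\to Y$ to
an isomorphism. Complete the counit to a triangle
$$j_!GY\lra Y\lraf{u_Y}L_Y\lra j_!GY[1].$$
By adjunction, there are no non-zero morphisms from the image of
$j_!$ to $\Ker(G)$. Thus
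$$(*)\qquad L_Y\in\Ker(G),\ \mbox{ and }\ \Hom_{\D{B}}(u_Y,K)
\mbox{ is bijective for all }K\in\Ker(G).$$ Put $L:=L_B$ and
$u:=u_B$. The next result is the heart of the proof.

\begin{Prop}\label{key}
The complex $L$ is isomorphic in $\D{B}$ to a $B$-module of
projective dimension at most one.
\end{Prop}

{\it Proof.} By $(T1)$, there is an exact sequence $0\to P_1\to
P_0\to T\to0$ with $P_0$ free and $P_1$ projective. Choose a free
module $F$ such that $P_1\oplus F$ is free (Eilenberg's trick).
Adding $F$ to both terms, we may assume that $P_1=A^{(I)}$ and
$P_0=A^{(J)}$. The left adjoint $j_!$ preserves coproducts, so $j_!T$
is isomorphic to the cone of a chain map $Q^{(I)}\to Q^{(J)}$. This
cone is a complex of projective $B$-modules in degrees $-1,0,1$.

For every projective $B$-module $P$ we have $T\otimes_BP\in\Add(T)$,
and so $(T2)$ gives
$$\Hom_{\D{B}}(j_!T,P[1])\simeq\Ext^1_A(T,T\otimes_BP)=0.$$
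By Lemma \ref{split}(1), the term in degree $-1$ can be removed. Thus
$j_!T$ is isomorphic to a complex $W^0\to W^1$ of projective modules
in degrees $0,1$. Consequently, the cone $L$ of $j_!T\to B$ is
isomorphic to a complex
$$W^0\lraf{d}W^1\oplus B$$
in degrees $-1,0$. As $GL=0$, the map $T\otimes_Bd$ is bijective.

Let $x\in\Ker(d)$. Then $t\otimes x=0$ in $T\otimes_BW^0$ for all
$t\in T$. For any $f\in\Hom_B(W^0,B)$, applying $T\otimes_Bf$ shows
that $(x)f\in B=\End_A(T)$ annihilates $T$, that is, $(x)f=0$. Since
$W^0$ embeds in a free module, $x=0$. Hence $d$ is injective, and
$L\simeq\Coker(d)$. $\square$

\medskip
We may now assume that $L$ is a $B$-module. Set $C:=\End_B(L)$ and
$e:=(1)u\in L$. By $(*)$ with $K=L$, the map
$$C\lra L,\qquad c\mapsto ec,$$
is bijective. Define $\lambda:B\to C$ by $be=e\cdot(b)\lambda$. It is
additive and unital, and it is multiplicative because
$bb'e=be\cdot(b')\lambda=e\cdot(b)\lambda\,(b')\lambda$. The above
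bijection is then an isomorphism of left $B$-modules which carries
$\lambda$ to $u$. So we identify $u:B\to L$ with $\lambda:B\to C$.

\begin{Lem}\label{ring}
The functor $\lambda_*$ is a triangle equivalence from $\D{C}$ onto
$\Ker(G)$. In particular, $\lambda$ is a homological ring
epimorphism.
\end{Lem}

{\it Proof.} The kernel of $G\lambda_*$ is a localizing subcategory
of $\D{C}$, and it contains $C$ since $GL=0$. By $(F1)$, $\lambda_*$
takes values in $\Ker(G)$. For $K\in\Ker(G)$, the counit
$\lambda_*\rHom_B(C,K)\to K$ induces the map
$\Hom_{\D{B}}(\lambda,K[n])$ on the $n$-th cohomology, so it is
invertible by $(*)$. For $Z\in\D{C}$, the image under $\lambda_*$ of
the unit $Z\to\rHom_B(C,\lambda_*Z)$ is a section of the counit at
$\lambda_*Z$, and is therefore invertible. As $\lambda_*$ reflects
isomorphisms, the unit is invertible too. Thus the two adjoint
functors are mutually quasi-inverse equivalences between $\D{C}$ and
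$\Ker(G)$. $\square$

\medskip
It remains to check the axioms of a recollement, which is a formal
matter.

\medskip
{\bf Proof of Theorem \ref{main}(1).} Take $j_!$ from Lemma
\ref{adjoint}, and put
$$i^*:=C\otimesL_B-,\quad i_*:=\lambda_*,\quad i^!:=\rHom_B(C,-),
\quad j^!:=G,\quad j_*:=H.$$ These functors form the required adjoint
pairs. By Lemma \ref{ring}, $\lambda$ is a homological ring
epimorphism, and $i_*$ is fully faithful with essential image
$\Ker(G)$. From $Gi_*=0$ we get $i^!H=0$ by passing to right
adjoints. For $M,N\in\D{A}$, the composite of the bijections
$$\Hom_{\D{A}}(M,GHN)\simeq\Hom_{\D{B}}(j_!M,HN)\simeq
\Hom_{\D{A}}(Gj_!M,N)\simeq\Hom_{\D{A}}(M,N)$$ is induced by the
counit $GHN\to N$. So this counit is invertible, and $H$ is fully
faithful.

Let $Y\in\D{B}$. By $(*)$, the morphism $u_Y$ has the universal
property of the unit $Y\to i_*i^*Y$. Hence the triangle defining
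$L_Y$ is the first of the two required triangles. For the second,
complete the unit $Y\to HGY$ to a triangle $Y'\to Y\to HGY\to Y'[1]$.
Since $H$ is fully faithful, $G$ inverts this unit, and so
$Y'\in\Ker(G)$. By adjunction, there are no non-zero morphisms from
$\Ker(G)$ to the image of $H$. Therefore $Y'\to Y$ has the universal
property of the counit $i_*i^!Y\to Y$. $\square$

\section{Fully faithful left adjoints force goodness}\label{sect4}

In this section we prove the converse by applying Lemma \ref{split}
to $j_!A$ instead of $j_!T$.

\medskip
{\bf Proof of Theorem \ref{main}(2).} Let $j_!$ be a fully faithful
left adjoint of $G$. Then $Gj_!A\simeq A$, and the functor
$\Hom_{\D{B}}(j_!A,-)\simeq\Hom_{\D{A}}(A,G(-))$ preserves
coproducts. By $(F2)$, $j_!A$ is isomorphic to a perfect complex $W$
concentrated in degrees $s,\dots,t$, where $s\le0$ and $t\ge1$ (zero
terms are allowed). Choose $W$, $s$ and $t$ with $t-s$ minimal.

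If $s<0$, then adjunction gives
$$\Hom_{\D{B}}(W,W^s[-s])\simeq\Ext_A^{-s}(A,T\otimes_BW^s)=0.$$
If $t>1$, then Lemma \ref{perfect} and $(T1)$ give
$$\Hom_{\D{B}}(W^t[-t],W)\simeq\Ext_A^{t}(T\otimes_BW^t,A)=0.$$
In either case, Lemma \ref{split} contradicts minimality. So $s=0$
and $t=1$. Now the isomorphism $T\otimes_BW\simeq A$ in $\D{A}$
yields an exact sequence
$$0\lra A\lra T\otimes_BW^0\lra T\otimes_BW^1\lra0.$$
Both $T\otimes_BW^0$ and $T\otimes_BW^1$ belong to $\add(T)$, so $T$
is good. $\square$

\section{Application to universal localizations}\label{sect5}

In this section, $T$ is good and we keep the notation of Section
\ref{sect3}. A ring homomorphism $\psi:B\to S$ \emph{inverts}
$\varphi^*$ if $S\otimes_B\varphi^*$ is bijective. The
\emph{universal localization} of $B$ at $\varphi^*$ is a ring
homomorphism inverting $\varphi^*$ through which every other one
factors uniquely (see \cite{Sch}). Its existence is not assumed
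below.

\medskip
{\bf Proof of Corollary \ref{cor}.} Since $_BC\simeq L$, statement
(1) is Proposition \ref{key}.

(2) Let $\psi:B\to S$ be a ring homomorphism. The map
$S\otimes_B\varphi^*$ between finitely generated projective
$S$-modules is bijective if and only if its $S$-dual
$\Hom_B(\varphi^*,S)$ is bijective. The latter means that
$$\Hom_{\D{B}}(Q,S[n])\simeq\Hom_{\D{A}}(A,GS[n])$$
vanishes for all $n$. Thus $\psi$ inverts $\varphi^*$ if and only if
$GS=0$. In particular, $\lambda$ inverts $\varphi^*$.

Suppose that $GS=0$. By $(*)$, evaluation at $1$ is a bijection
$\Hom_B(C,S)\to S$. Let $\theta:C\to S$ be the $B$-linear map with
$(1)\theta=1$. Then $\lambda\theta=\psi$. For $c\in C$, the maps
$x\mapsto(xc)\theta$ and $x\mapsto(x)\theta\,(c)\theta$ are
$B$-linear and agree at $1$, so they are equal. Hence $\theta$ is a
ring homomorphism. Any ring homomorphism $\theta'$ with
$\lambda\theta'=\psi$ is $B$-linear and sends $1$ to $1$, so
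$\theta'=\theta$. $\square$

\medskip
{\it Remark.} The resolution of $L$ in Proposition \ref{key} ends in
degree $0$ because $Q$ ends in degree $1$. For a good $n$-tilting
module, the corresponding complex $Q$ extends to degree $n$, and $L$
may have cohomology in positive degrees. This agrees with the
examples in \cite{CX2}, which show that Theorem \ref{main}(1) fails
for $n$-tilting modules for each $n\ge2$.

\bigskip

\end{document}
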